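# Dimension-free concentration for norms of infinitely divisible vectors and type 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Bennett inequality for convex Lipschitz functions of infinitely divisible vectors with bounded jumps. The coordinates may be dependent and the norm is arbitrary. The variance factor involves only the weak variance and the type 2 constant of the set of jumps, so the expectation term of Talagrand's inequality disappears. Inequalities of this kind characterize the Banach spaces of type 2. The same bound holds for sums of i.i.d. vectors. For every norm we also determine, up to a logarithm, the best possible variance factor.

*Keywords:* concentration; empirical processes; infinitely divisible laws; Rademacher type

## 1. Introduction

This paper determines for which norms infinitely divisible vectors concentrate at a dimension-free rate. Let $\|\cdot\|$ be any norm on $\mathbb R^d$ and let $\mathcal B$ be the dual unit ball. Given a Lévy measure $\nu\ne0$ with bounded support, let $X=X_\nu$ be the centered infinitely divisible (ID) vector defined by

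$$\mathbb Ee^{i\langle \xi,X\rangle}=\exp\int\big(e^{i\langle \xi,u\rangle}-1-i\langle \xi,u\rangle\big)\,\nu(du).\tag{1.1}$$

Its weak variance, largest jump and mean norm are

$$\sigma^2=\sup_{\xi\in\mathcal B}\int\langle\xi,u\rangle^2\nu(du),\qquad R=\sup_{u\in\operatorname{supp}\nu}\|u\|,\qquad m=\mathbb E\|X\|.$$

The letters $C,c$ denote positive absolute constants. We say that $X$ has *variance factor* $v$ if every convex $f$ that is 1-Lipschitz for $\|\cdot\|$ satisfies

$$\log\mathbb Ee^{\theta(f(X)-\mathbb Ef(X))}\le Cv\theta^2e^{C|\theta|R},\qquad\theta\in\mathbb R.\tag{1.2}$$

This implies $\operatorname{Var}f(X)\le 2Cv$. With $|\theta|=(2CR)^{-1}\log(1+Rx/v)$, it also gives

$$\mathbb P\big(|f(X)-\mathbb Ef(X)|\ge x\big)\le2\exp\Big(-c\,\frac xR\log\Big(1+\frac{Rx}v\Big)\Big).\tag{1.3}$$

Two general bounds of this kind are classical. Houdré [8] obtained (1.3), without convexity, with $v=\int\|u\|^2\nu(du)$. Talagrand's inequality [21] (see also [2, 11, 18]) gives, for the norm, $v=\sigma^2+Rm$. Both quantities grow with the dimension.

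The term $Rm$ comes from estimating $\mathbb E\sup_{\xi}\sum_u\langle\xi,u\rangle^2$, where $u$ runs over the jumps. Under geometric assumptions, better estimates are available, with logarithms of the dimension or of the number of jumps [5, 19]. This route cannot remove the logarithms: for i.i.d. Poisson coordinates and the Euclidean norm, the expectation is of order $\log d/\log\log d$.

Houdré, Marchal and Reynaud-Bouret [9] proved dimension-free inequalities for the $\ell^p$-norms, $p\ge2$, of ID vectors with independent coordinates (see also [3]). They asked whether general Lipschitz functions require an assumption such as convexity. Some assumption is needed, since dimension-free concentration for all Lipschitz functions forces a Poincaré inequality [4], which the Poisson law lacks. For a recent result on arbitrary norms of log-concave vectors, see Zhang [23].

Our main result treats all convex Lipschitz functions and requires no independence. Let $\tau$ be the least constant such that

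$$\mathbb E\Big\|\sum_i\varepsilon_ia_iu_i\Big\|\le\tau\Big(\sum_ia_i^2\Big)^{1/2}$$

for all finite sequences of reals $a_i$ and of vectors $u_i\in\operatorname{supp}\nu$, where the $\varepsilon_i$ are independent signs. If $T_2$ is the type 2 constant of the norm, then $R\le\tau\le T_2R$.

**Theorem 1.** *The vector $X$ has variance factor $v=\sigma^2+\tau^2$.*

For the $\ell^p$-norm or the Schatten $p$-norm, $2\le p<\infty$, one may thus take $v=\sigma^2+pR^2$, whatever the dimension and the dependence between coordinates. Unlike [9], we assume bounded jumps. We have not optimized the constants.

The dependence on type 2 is necessary. For a Banach space $E$, let $\ell^2_n(E)$ be $E^n$ with the norm $(\sum\|x_i\|^2)^{1/2}$.

**Theorem 2.** *For a Banach space $E$, the following are equivalent.*

1. *$E$ has type 2.*
2. *There is $K$ such that, for all $n$, every vector (1.1) in a finite-dimensional subspace of $\ell_n^2(E)$ has variance factor $K(\sigma^2+R^2)$.*
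3. *There is $K$ such that all these vectors satisfy $\operatorname{Var}\|X\|\le K(\sigma^2+R^2)$.*

These are therefore the spaces in which a second moment suffices for the central limit theorem [7]. No smoothness of the norm is involved. A space of type 2 may be nonreflexive [10], and it then has no nontrivial martingale type [16]. Most of the proof of Theorem 1 consists in finding a substitute for martingale type.

The number of jumps need not be random.

**Theorem 3.** *Let $Y_1,\dots,Y_n$ be i.i.d., with a law $\mu$ of bounded support. Define $\sigma,R,\tau$ from $\nu=n\mu$. Then $Y_1+\dots+Y_n$ has variance factor $\sigma^2+\tau^2$.*

For example, let $\mathcal C$ be a countable class of sets of Vapnik–Chervonenkis dimension $D\ge1$, and let $P_n$ be the empirical measure of an $n$-sample from $P$. Apply Theorem 3 to the centered indicators of finite subclasses, with the supremum norm. Dudley's entropy bound [12] gives $\tau\le C\sqrt D$. Hence $Z=n\sup_{A\in\mathcal C}|P_n(A)-P(A)|$ satisfies (1.3) with

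$$R=1,\qquad v=n\sup_{A\in\mathcal C}P(A)+D.$$

Talagrand's inequality has $\mathbb EZ$ in place of $D$. Already for singletons, $\mathbb EZ$ is not bounded by any function of $D$ and $n\sup_AP(A)$.

All the upper bounds rest on an entropy estimate, obtained by looking for jumps first where they matter least. Section 2 proves it and applies it to arbitrary norms, including those far from type 2. Sections 3, 4 and 5 contain the proofs of Theorems 1, 2 and 3.

## 2. The entropy estimate and its first applications

### 2.1. The entropy estimate

We first discretize. The parameters $\sigma,R,\tau$, and the function $\psi$ defined below, do not increase when $\nu$ is replaced by a smaller measure. By Jensen's inequality, neither do they increase when the mass of each cell of a finite partition is moved to the barycenter of that cell. Moreover, (1.2) passes to limits in law with bounded second moments. It therefore suffices to treat

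$$\nu=p\sum_{x\in\mathcal X}\delta_{u_x},\qquad X=\sum_{x\in\mathcal X}(\mathbf 1_{x\in\omega}-p)u_x.$$

Here $\mathcal X$ is a set of $N$ sites, $p$ is arbitrarily small, and $\omega$ contains each site independently with probability $p$.

Let $F=f(X)$, and let $\xi=\xi(\omega)\in\mathcal B$ be a subgradient of $f$ at $X$. For $S\subset\mathcal X$, write

$$\xi[S]=\sum_{x\in S}|\langle\xi,u_x\rangle|,$$

and abbreviate $\xi[\{x\}]$ to $\xi[x]$. Fix $\theta$, put $\lambda=e^{|\theta|R}$ and assume $\lambda p\le1/4$. Let $Q$ have density proportional to $e^{\theta F}$ with respect to $\mathbb P$, and let $H(\cdot\,|\,\cdot)$ denote relative entropy. Since

$$H(Q|\mathbb P)=\theta^2\frac d{d\theta}\Big(\frac1\theta\log\mathbb Ee^{\theta F}\Big),$$

Herbst's argument reduces (1.2) to

$$H(Q|\mathbb P)\le Cv\theta^2e^{C|\theta|R}.\tag{2.1}$$

An *exploration* examines the sites one at a time, in an order $x_N,\dots,x_1$. Each site is chosen in view of what has been seen so far. Let $B_r=\{x_1,\dots,x_r\}$ be the unexplored set when $r$ sites remain, and let $\mathcal G_r$ be the information available at that time. Put

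$$M_r=\mathbb E_Q\big(\xi[\omega\cap B_r]\,\big|\,\mathcal G_r\big).$$

Martingales with an adaptive order go back at least to [1]. The point here is the choice of the order.

**Proposition 1.** *There is an exploration such that*

$$H(Q|\mathbb P)\le C\theta^2\lambda^8\Big(\sigma^2+\sum_{r=1}^N\frac{\mathbb E_QM_r^2}{pr^2}\Big).$$

**Proof.** For $x\in B_r$, let

$$q_x=Q(x\in\omega|\mathcal G_r),\qquad h_x=\mathbb E_Q(\xi[x]\,|\,\mathcal G_r,x\in\omega),\qquad g_x=\mathbb E_Q(\xi[x]\,|\,\mathcal G_r,x\notin\omega).$$

Let $\Delta=F(\omega\cup\{x\})-F(\omega\setminus\{x\})$. The odds of $q_x$ are $\rho$ times the odds of $p$, where

$$\rho=\mathbb E_Q(e^{\theta\Delta}\,|\,\mathcal G_r,x\notin\omega)\in[1/\lambda,\lambda].$$

In particular,

$$p/\lambda\le q_x\le\lambda p.\tag{2.2}$$

The same bounds hold after conditioning on any further sites.

By convexity, $|\Delta|$ is at most the sum of the values of $\xi[x]$ at $\omega\cup\{x\}$ and at $\omega\setminus\{x\}$. The laws of the other sites given $x\notin\omega$ and given $x\in\omega$ have a density ratio of at most $\lambda^2$. Hence $|\rho-1|\le|\theta|\lambda^3(g_x+h_x)$. The relative entropy of Bernoulli$(q_x)$ with respect to Bernoulli$(p)$ is therefore at most

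$$\frac{(q_x-p)^2}{p(1-p)}\le2p(\rho-1)^2\le4p\,\theta^2\lambda^6(g_x^2+h_x^2).\tag{2.3}$$

Choose $x_r$ to minimize $h_x$ over $B_r$. Since $\sum_{x\in B_r}q_xh_x=M_r$, we have $h_{x_r}\le\lambda M_r/(pr)$. Also $g_x\le2\,\mathbb E_Q(\xi[x]|\mathcal G_r)$, and each site is examined once, so

$$\sum_rp\,\mathbb E_Qg_{x_r}^2\le4\,\mathbb E_Q\sum_xp\,\xi[x]^2\le4\sigma^2.\tag{2.4}$$

The chain rule for relative entropy completes the proof. $\square$

We shall also use the following consequence of Hardy's inequality, which holds pathwise for every exploration:

$$\sum_{r}p\,\big(\xi[B_r]/r\big)^2\le4\sigma^2.\tag{2.5}$$

### 2.2. First applications

Let

$$\psi(t)=\sup\{\mathbb E\|X_\eta\|:\ \eta\le\nu,\ \eta(\mathbb R^d)\le t\},\qquad\kappa=\sup_{t>0}\frac{\psi(t)^2}t.$$

Thus $\psi(t)$ is the largest mean norm of a factor of $X$ that has at most $t$ jumps on average. Clearly $\psi(t)\le\min(2Rt,m)$, so $\kappa\le2Rm$. Thinning and Jensen's inequality show that $\psi(t)/t$ is nonincreasing.

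Let $\mathcal V(\nu)$ be the supremum of $\operatorname{Var}f(X_\eta)$ over $\eta\le\nu$ and convex 1-Lipschitz $f$. This is the best variance bound that is monotone in the Lévy measure.

**Theorem 4.** *For every norm, $X$ has variance factor*

$$v=\sigma^2+\int_0^\infty\frac{\psi(t)^2}{t^2}\,dt.$$

*Moreover,*

$$\max(\sigma^2,\kappa/9)\le\mathcal V(\nu)\le C\Big(\sigma^2+\kappa\log\frac{2eRm}\kappa\Big).\tag{2.6}$$

The integral is at most $4Rm$, so Theorem 4 contains Talagrand's bound up to constants. It improves on that bound as soon as the space has nontrivial type.

**Corollary 1.** *If the norm has type $q\in(1,2)$ with constant $T_q$, then $X$ has variance factor*

$$v=\sigma^2+(2-q)^{-1}(T_qR)^qm^{2-q}.$$

*Conversely, suppose that $\operatorname{Var}\|X\|\le K(\sigma^2+R^qm^{2-q})$ for all vectors (1.1) in finite-dimensional subspaces of a Banach space $E$. Then $E$ has type $q'$ for every $q'<q$.*

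### 2.3. Proofs

**Proof of Theorem 4.** Condition on $\mathcal G_r$. By (2.2), we can couple $\omega\cap B_r$ with a superset $\omega'$ that contains each site of $B_r$ independently with probability $\lambda p$. Symmetrization and the contraction principle [12] give

$$M_r\le\lambda p\,\mathbb E_Q(\xi[B_r]\,|\,\mathcal G_r)+C\,\mathbb E\Big\|\sum_{x\in\omega'}\varepsilon_xu_x\Big\|.$$

A Poisson variable of mean $2\lambda p$ equals 1 with probability at least $\lambda p$. So the last expectation is at most $\mathbb E\|X_{\lambda\eta}-X'_{\lambda\eta}\|$, where $\eta=p\sum_{x\in B_r}\delta_{u_x}$ and the prime denotes an independent copy. This is at most $2\lceil\lambda\rceil\psi(pr)$. Since $\psi(t)/t$ is nonincreasing,

$$\sum_r\frac{\psi(pr)^2}{pr^2}\le\int_0^\infty\frac{\psi(t)^2}{t^2}\,dt.$$

Proposition 1 and (2.5) now give (2.1). Integrating $\psi(t)\le\min(2Rt,\sqrt{\kappa t},m)$ gives the upper bound in (2.6).

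For the lower bound, linear functions show that $\mathcal V(\nu)\ge\sigma^2$. Let $\eta\le\nu$ have mass at most $t$, and put $\bar u=\int u\,\eta(du)$. Let $Y_s$ be the uncompensated compound Poisson vector with Lévy measure $s\eta$, and let $N_s$ be its number of jumps. Differentiating the Poisson weights gives

$$\frac d{ds}\mathbb E\|Y_s-\bar u\|=\frac1s\operatorname{Cov}(\|Y_s-\bar u\|,N_s).$$

Since $\operatorname{Var}N_s\le st$, integration yields

$$\mathbb E\|X_\eta\|\le\|\bar u\|+2\sqrt t\,\sup_{s\le1}\big(\operatorname{Var}\|Y_s-\bar u\|\big)^{1/2}.\tag{2.7}$$

As $\|\bar u\|\le\sigma\sqrt t$, we obtain $\psi(t)\le3\sqrt{t\,\mathcal V(\nu)}$. $\square$

**Proof of Corollary 1.** Symmetrization gives $\psi(t)\le\min(2T_qRt^{1/q},m)$, and the first assertion follows by integration.

Suppose that the conclusion of the second assertion fails. By the Maurey–Pisier theorem [14], $E$ then contains 2-isomorphic copies of all the spaces $\ell^r_n$, for some $r\in(1,q)$. In such a copy, take $\nu=\frac t{2n}\sum_i(\delta_{e_i}+\delta_{-e_i})$ with $t\ge1$. As $n\to\infty$, we have $\sigma^2\le Ctn^{2/r-2}\to0$, while $m$ is of order $t^{1/r}$. By (2.7), $m^2\le CKtm^{2-q}$. Thus $t^{q/r}\le CKt$, which is false for large $t$. $\square$

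## 3. Proof of Theorem 1

In type 2 one may have $\psi(t)\asymp\sqrt t$ over a long range, and Theorem 4 then loses a logarithm. To avoid this, we estimate all the $M_r$ together.

In this section $\mathcal X$, $(u_x)$ and $p$ are fixed, and $\sigma,R,\tau$ are those of $p\sum_x\delta_{u_x}$. Following [22], a random set $S\subset\mathcal X$ is *$p$-spread* if $\mathbb P(I\subset S)\le p^{|I|}$ for every $I\subset\mathcal X$. A subset of a $p$-spread set is $p$-spread.

**Proposition 2.** *Let $\omega\subset\mathcal X$ and $\xi\in\mathcal B$ be random. Let $\mathcal G_N\subset\dots\subset\mathcal G_0$ be a filtration, and let $B_N\supset\dots\supset B_0$ be random sets with $|B_r|\le r$. Assume that $B_r$ and $\omega\setminus B_r$ are $\mathcal G_r$-measurable, and that $\omega\cap B_r$ is $p$-spread given $\mathcal G_r$. Then $M_r=\mathbb E(\xi[\omega\cap B_r]\,|\,\mathcal G_r)$ satisfies*

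$$\sum_{r=1}^N\frac{\mathbb EM_r^2}{pr^2}\le C(\sigma^2+\tau^2).$$

By (2.2), this applies under $Q$ with $\lambda p$ in place of $p$. It bounds the sum in Proposition 1 by $C\lambda^2(\sigma^2+\tau^2)$, and Theorem 1 follows.

The idea of the proof is that the sets $B_r$ are nested and shrink quickly. The points found late therefore carry little information about those found early. After a few points are discarded, the adaptivity can be removed and the definition of $\tau$ applies. The discarded points form a structure of the same kind as the original one, which we now define.

Let $k\ge1$ be an integer. A *$k$-system* consists of a filtration $(\mathcal F_j)_{j\ge1}$, a random $\xi\in\mathcal B$ and, for $1\le j\le J$:

- numbers $t_j>0$ with $t_{j+1}\le2^{-4k}t_j$, for which we put $s_j=2^{-k}t_j$;
- $\mathcal F_j$-measurable sets $B_1\supset\dots\supset B_J$ with $p|B_j|\le t_j$;
- $\mathcal F_j$-measurable weights $b_j\ge0$ with $\sum_jb_j^2\le1$ almost surely;
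- $\mathcal F_{j+1}$-measurable sets $S_j\subset B_j$ that are $p$-spread given $\mathcal F_j$ and satisfy $\mathbb E(|S_j|\,|\,\mathcal F_j)\le s_j$.

Its value is

$$\operatorname{val}(S)=\mathbb E\sum_j\gamma_j\,\xi[S_j],\qquad\gamma_j=b_j/\sqrt{s_j}.$$

Let $A_k$ be the supremum of the values of all $k$-systems.

**Proposition 3.** *There is an absolute constant $k_0$ such that $A_k\le C2^{k/4}(\sigma+\tau)$ for all $k\ge k_0$.*

**Proof of Proposition 2.** In each dyadic block of indices, select an $r$ maximizing $\mathbb EM_r^2/(pr)$. The sum in Proposition 2 is at most the sum of these maxima. Split the selected indices into $4k_0+1$ sequences $r_1>\dots>r_J$, each with $r_{j+1}\le2^{-4k_0}r_j$. Fix one sequence, and put $r_{J+1}=0$ and

$$\mathcal F_j=\mathcal G_{r_j},\qquad s_j=pr_j,\qquad S_j=\omega\cap(B_{r_j}\setminus B_{r_{j+1}}),\qquad y_j=M_{r_j}/\sqrt{s_j}.$$

Let $c_j\ge0$ be adapted, with $\sum c_j^2\le1$. Then

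$$\mathbb E\sum_jc_jy_j=\mathbb E\sum_i\frac{b_i}{\sqrt{s_i}}\,\xi[S_i],\qquad b_i=\sum_{j\le i}c_j\sqrt{s_i/s_j}.$$

Since $\sum b_i^2\le4$, this is at most $A:=2A_{k_0}$. The same bound holds for the levels $i\ge j$, conditionally on $\mathcal F_j$. In particular, $y_j\le A$.

Fix $j$, and let $T$ be the first $i$ with $y_j^2+\dots+y_i^2>8A^2$. Taking $c_i=y_i\mathbf 1_{j\le i\le T}/(3A)$ gives

$$\mathbb E\Big(\sum_{i=j}^{T\wedge J}y_i^2\,\Big|\,\mathcal F_j\Big)\le3A^2,\qquad\text{and so}\qquad\mathbb P(T\le J\,|\,\mathcal F_j)\le\frac38.$$

Hence $\Theta=\max_j\|\mathbb E(\sum_{i\ge j}y_i^2|\mathcal F_j)\|_\infty$ satisfies $\Theta\le3A^2+\frac38\Theta$. Thus $\mathbb E\sum y_j^2\le5A^2$. $\square$

The proof of Proposition 3 uses two lemmas. Let $*$ be a blank symbol, with $\xi[*]=0$. For a word $z$, let $|z|$ be its number of nonblank letters.

**Lemma 1.** *Let $p|B|\le t$ and $0<s\le\min(t,n/2)$. Let $\varrho$ give mass $sp/(tn)$ to each point of $B$ and the remaining mass to $*$. Suppose that a random word $Z\in(B\cup\{*\})^n$ satisfies $\mathbb E|Z|\le s$ and $\mathbb P(Z=z)\le(2p/n)^{|z|}$ for all $z$. Then*

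$$H(Z\,|\,\varrho^{\otimes n})\le s\big(3+\log(t/s)\big).$$

**Proof.** The likelihood ratio at $z$ is at most $(2t/s)^{|z|}(1-s/n)^{-n}\le(2t/s)^{|z|}e^{2s}$. $\square$

**Lemma 2** (Marton [13]). *A law on $\{-1,1\}^n$ with relative entropy $H$ with respect to the uniform law can be coupled with the uniform law at expected Hamming distance at most $\sqrt{nH/2}$.*

**Proof of Proposition 3.** The value of any system is at most

$$R\sum_j\min(s_j,pN)/\sqrt{s_j}\le CR\sqrt{pN}.$$

Hence $K=\sup_{k\ge k_0}2^{-k/4}A_k$ is finite. Fix a $k$-system with $k\ge k_0\ge24$.

Suppose that $S'_j\subset S_j$ is $\mathcal F_{j+g}$-measurable and that $\mathbb E(|S'_j|\,|\,\mathcal F_j)\le2^{-h}s_j$, for integers $0\le h\le(g-1)k$. Each residue class of $j$ modulo $g$ then gives a $(k+h)$-system. So, with the original weights $\gamma_j$,

$$\operatorname{val}(S')\le g\,2^{-h/2}A_{k+h}\le g\,2^{-h/4}\,2^{k/4}K.\tag{3.1}$$

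The rest of the proof has five steps.

**Step 1: normalization.** The levels with $s_j\le1$ contribute at most $2R$, and we delete them. Next, round $\max(b_j,2^{j-J})$ up to a power of 2 and divide by 4. The new weights are admissible, and the original value is at most $2R$ plus four times the new value. Now $b_j$ takes at most $J-j+1\le e^{s_j}$ values.

All auxiliary randomness will come from independent uniform variables $\zeta_{j,i}$, $i\ge0$, independent of the system. Let $\mathcal F'_l$ be generated by $\mathcal F_l$ and the $\zeta_{j,i}$ with $j+i<l$. We still have a $k$-system in this filtration, so (3.1) applies there too.

Put $L=2^{52}k$ and $\beta=L^{-2}$. Let $n$ be a multiple of $L^2$ so large that $n\ge2N$ and $\ell:=\beta n\ge s_1$. In Steps 2 and 3 we fix $j$, condition on $\mathcal F_j$, use only $\zeta_{j,0}$, and omit the index $j$.

**Step 2: a nearly independent subsample.** This step is a form of the pinning argument of [15, 17]. Place the points of $S$ in distinct, uniformly chosen positions of a word $Z$ of length $n$, and leave the other positions blank. The letters of $Z$ are exchangeable. By spreadness, $q$ prescribed points occupy $q$ prescribed positions with probability at most $(2p/n)^q$.

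Let $\varrho$ be as in Lemma 1. Let $\phi_i$ be the expected relative entropy, with respect to $\varrho$, of the law of $Z_i$ given $Z_1,\dots,Z_{i-1}$. By exchangeability, $\phi_i$ is nondecreasing. By Lemma 1, $\sum_i\phi_i\le2ks$. Thus $\phi_{L\ell}\le4ks/n$, and some $a\in\{0,\ell,\dots,(L-1)\ell\}$ satisfies

$$\phi_{a+\ell}-\phi_{a+1}\le4ks/(nL).$$

Let $\Pi=(Z_1,\dots,Z_a)$, and let $\pi$ be the law of $Z_{a+1}$ given $\Pi$. The chain rule gives

$$\mathbb E\,H\big(\operatorname{law}(Z_{a+1},\dots,Z_{a+\ell}\,|\,\Pi)\,\big|\,\pi^{\otimes\ell}\big)=\sum_{i=a+1}^{a+\ell}(\phi_i-\phi_{a+1})\le\frac{4k}L\beta s.\tag{3.2}$$

Call a point of $S$ *sampled* if it lies in one of these $\ell$ positions. Each point is sampled with probability $\beta$.

Next we show that few sampled points belong to $G=\{x\in B:\ell\pi(x)>p\}$. This set is a function of $\Pi$ and contains no letter of $\Pi$. For $I\subset G(z)$, spreadness gives

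$$\mathbb P(\Pi=z,\ I\subset S)\le(2p/n)^{|z|}p^{|I|}.$$

Summing over $I$ and then over $z$, we get

$$\mathbb E\big[2^{|S\cap G|}e^{-p|G|}2^{-(k+1)|\Pi|}\big]\le(1+s/n)^a\le e^{s/L}.$$

Put $w=\mathbb E\pi(G)$. Then $\mathbb E|S\cap G|=(n-a)w$, while $\mathbb Ep|G|\le\ell w$ and $\mathbb E|\Pi|\le s/L$. Jensen's inequality yields

$$(n-a)w\log2\le\ell w+2ks/L.$$

Hence $nw\le8ks/L$, and the expected number of sampled points in $G$ is

$$\ell w\le\frac{8k}L\beta s.\tag{3.3}$$

**Step 3: a ghost sample.** For $1\le\alpha\le\ell$, let $U_\alpha$ be $Z_{a+\alpha}$, replaced by $*$ if it lies in $G$. Given $\Pi$, draw $U'_1,\dots,U'_\ell$ independently from the conditional law of $U_1$, and independently of everything else. Each $U'_\alpha$ equals a given point with conditional probability at most $p/\ell$.

Hide the true sample with independent signs $\varepsilon_\alpha$, by setting

$$V_\alpha^{\varepsilon_\alpha}=U_\alpha,\qquad V_\alpha^{-\varepsilon_\alpha}=U'_\alpha.$$

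The word $V=(V_\alpha^{\pm})$ has length $2\ell$ and satisfies

$$\mathbb P(V=z)\le(p/\ell)^{|z|},\qquad\mathbb E|V|\le2\beta s.\tag{3.4}$$

From now on we keep only the signs of those $\alpha$ for which $V^+_\alpha$ or $V^-_\alpha$ is nonblank.

If the $U_\alpha$ were independent given $\Pi$, these signs would be uniform given $(\Pi,V)$. So (3.2), data processing and convexity show that the law of $\varepsilon$ given $V$ has expected relative entropy at most $4k\beta s/L$ with respect to the uniform law. By Lemma 2 and the Cauchy–Schwarz inequality, there are signs $\varepsilon^{(0)}$, uniform given $V$, that differ from $\varepsilon$ in at most $2\beta s\sqrt{k/L}$ positions on average.

Call a sampled point *bad* if it lies in $G$ or if its sign has been changed. By (3.3) and the choice of $L$, the expected number of bad points is at most $2^{-24}\beta s$.

Form $S^{(0)}_j$ by keeping each $x\in S_j$ with probability $\beta^{-1}\mathbb P(x\text{ is bad}\,|\,\mathcal F_{j+1})\le1$, using fresh coins. Then $\mathbb E(|S^{(0)}_j|\,|\,\mathcal F_j)\le2^{-24}s_j$. Given $\mathcal F_{j+1}$, badness is independent of $\xi$. Therefore

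$$\mathbb E\sum_j\gamma_j\,\xi[\text{bad points of level }j]=\beta\operatorname{val}(S^{(0)}).\tag{3.5}$$

**Step 4: removing the adaptivity.** We measure what the later samples reveal about the signs, in the spirit of [20]. Put $W_j=(b_j,V_j)$, and let $\mathcal H_{j,i}$ be generated by $\mathcal F_j$ and $W_j,\dots,W_{j+i}$. For $1\le i\le J-j$, we construct signs $\varepsilon_j^{(i)}$ that are uniform given $\mathcal H_{j,i}$. They are obtained by applying Lemma 2 to the law of $\varepsilon_j^{(i-1)}$ given $\mathcal H_{j,i}$, using $\zeta_{j,i}$.

Condition on $\mathcal F_j$. The expected relative entropy in this application of Lemma 2 is the mutual information of $\varepsilon_j^{(i-1)}$ and $W_{j+i}$ given $\mathcal H_{j,i-1}$. Both $\varepsilon_j^{(i-1)}$ and $\mathcal H_{j,i-1}$ are $\mathcal F'_{j+i}$-measurable. So this information is at most the expected relative entropy of $W_{j+i}$ given $\mathcal F'_{j+i}$, with respect to any $\mathcal F_j$-measurable law.

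For $b_{j+i}$, use the uniform law on its possible values. For $V_{j+i}$, use (3.4) and Lemma 1, with length $2\ell$, $B=B_j$, $t=t_j$ and $s=s_{j+i}$. This is allowed because $B_{j+i}\subset B_j$. With $y=t_j/t_{j+i}\ge2^{4ki}$, the information is at most

$$s_{j+i}(4+k+\log y)\le s_jy^{-1/2}\le2^{-2ki}s_j.$$

Let $S_j^{(i)}$ consist of the nonblank $U_{j,\alpha}$ whose sign changes at stage $i$. This subset of $S_j$ is $\mathcal F'_{j+i+1}$-measurable. By Lemma 2 and (3.4),

$$\mathbb E(|S_j^{(i)}|\,|\,\mathcal F'_j)\le2^{-ki}s_j.\tag{3.6}$$

We claim that the final signs $\hat\varepsilon_j=\varepsilon_j^{(J-j)}$ are jointly uniform given $W=(W_1,\dots,W_J)$. The construction at levels $\ge j$ does not use the variables $\zeta_{l,i}$ with $l<j$. So $\hat\varepsilon_j$ is uniform given these variables together with $\mathcal H_{j,J-j}$. This conditioning determines $W$ and $\hat\varepsilon_1,\dots,\hat\varepsilon_{j-1}$, which proves the claim.

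**Step 5: conclusion.** For each level,

$$\sum_\alpha\xi[U_{j,\alpha}]\le\sum_\alpha\hat\varepsilon_{j,\alpha}\big(\xi[V^+_{j,\alpha}]-\xi[V^-_{j,\alpha}]\big)+\sum_\alpha\xi[U'_{j,\alpha}]+2\sum_{\alpha:\,\hat\varepsilon_{j,\alpha}\ne\varepsilon_{j,\alpha}}\xi[U_{j,\alpha}].$$

Multiply by $\gamma_j$, sum over $j$ and take expectations.

In the first term on the right, take the supremum over $\xi\in\mathcal B$ and condition on $W$. The contraction principle and the definition of $\tau$ bound this term by

$$C\tau\,\mathbb E\Big(\sum_j\gamma_j^2|V_j|\Big)^{1/2}\le C\tau.$$

For the second term, condition on the system and on all the words $Z$. The ghost sample of level $j$ then has an intensity $\eta_j$ supported on $B_j$, with $\eta_j(x)\le p$ and $\mathbb E(\eta_j(B_j)|\mathcal F_j)\le s_j$. Put $\sigma_i^2=p\sum_{x\in B_i\setminus B_{i+1}}\xi[x]^2$, where $B_{J+1}=\emptyset$. Then $\sum_i\sigma_i^2\le\sigma^2$, and the second term is at most

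$$\mathbb E\sum_j\gamma_j\Big(\sqrt{\eta_j(B_j)}\,\sigma_j+\sum_{i>j}\sqrt{t_i}\,\sigma_i\Big)\le2\sigma.$$

Here we used the Cauchy–Schwarz inequality and $\gamma_j\sqrt{t_i}\le b_j2^{k/2-2k(i-j)}$.

The sampled points have total expected weight $\beta\operatorname{val}(S)$. Adding back those in $G$ and using (3.5), we obtain

$$\beta\operatorname{val}(S)\le C(\sigma+\tau)+2\beta\operatorname{val}(S^{(0)})+2\sum_{i\ge1}\operatorname{val}(S^{(i)}).$$

Apply (3.1) to $S^{(0)}$ with $(g,h)=(2,24)$. By (3.6), it also applies to $S^{(i)}$ with $(g,h)=(i+1,ki)$. This gives

$$\operatorname{val}(S)\le CL^2(\sigma+\tau)+\Big(\frac1{16}+2L^2\sum_{i\ge1}(i+1)2^{-ki/4}\Big)2^{k/4}K.$$

Since $L=2^{52}k$, we can choose $k_0$ so that the bracket is at most $1/8$ for all $k\ge k_0$. By Step 1 and $R\le\tau$,

$$A_k\le Ck^2(\sigma+\tau)+\tfrac12\,2^{k/4}K.$$

Hence $K\le C(\sigma+\tau)+K/2$. As $K$ is finite, the proposition follows. $\square$

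## 4. Proof of Theorem 2

The spaces $\ell_n^2(E)$ have the same type 2 constant as $E$. So 1 implies 2 by Theorem 1. Clearly 2 implies 3.

Assume 3, and let $x_1,\dots,x_q\in E$ be nonzero, with $\sum\|x_i\|^2=1$. Put $e_i=x_i/\|x_i\|$. Let $t$ be a positive integer, and let $r_1,\dots,r_t$ be the coordinate functions on $\Omega=\{-1,1\}^t$, equipped with the uniform measure. The space $L^2(\Omega;E)$ is isometric to $\ell^2_{2^t}(E)$. In it, consider

$$\nu=\frac12\sum_{i=1}^q\|x_i\|^2\sum_{l=1}^t\big(\delta_{r_le_i}+\delta_{-r_le_i}\big).$$

This measure is symmetric, has mass $t$, and has $R=1$. For $\xi$ in the unit ball of $L^2(\Omega;E^*)$, Bessel's inequality gives

$$\sum_l\big(\mathbb E_\Omega\, r_l\langle\xi,e_i\rangle\big)^2\le1.$$

Hence $\sigma^2\le1$. Property 3, applied to the measures $s\nu$, and (2.7) give $\mathbb E\|X_\nu\|\le\sqrt{8Kt}$.

At each point of $\Omega$, the vector $X_\nu$ has the law of the symmetric compound Poisson vector $Y_t\in E$ whose jumps $\pm e_i$ occur at total rate $t\|x_i\|^2$. Therefore $\mathbb E\|Y_t\|\le\sqrt{8Kt}$. As $t\to\infty$, $Y_t/\sqrt t$ converges in law to $\sum g_ix_i$, where the $g_i$ are independent standard Gaussian variables. Thus

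$$\sqrt{2/\pi}\;\mathbb E\Big\|\sum_i\varepsilon_ix_i\Big\|\le\mathbb E\Big\|\sum_ig_ix_i\Big\|\le\sqrt{8K}.$$

By the Khintchine–Kahane inequality, $E$ has type 2. $\square$

## 5. Proof of Theorem 3

As in Section 2.1, we may assume that $\mu$ is finitely supported, and by approximation that its weights are rational. We may then replace the sum by $\sum_{x\in\omega}u_x$, where $\omega$ is a uniform $n$-subset of $\mathcal X$, the family $(u_x)$ has empirical law $\mu$, and $p=n/N$ is arbitrarily small.

Keep the notation of Section 2.1, except that now $\lambda=e^{2|\theta|R}$. Put $\Lambda=2e^4\lambda^2$ and assume $\lambda\Lambda p\le1/4$. The number $k_r=|\omega\cap B_r|$ is $\mathcal G_r$-measurable. We explore as long as

$$p/\Lambda\le k_r/r\le\Lambda p.\tag{5.1}$$

When (5.1) first fails, we reveal all the remaining points at once. Let $k^*$ be their number.

**Before stopping.** Write $k=k_r$ and fix $x\in B_r$. Under $\mathbb P$, couple the laws given $x\notin\omega$ and given $x\in\omega$ by replacing a uniform point $y\in\omega\cap B_r$ by $x$. Given the new configuration, $y$ is uniform among the $r-k\ge r/2$ empty sites of $B_r$.

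By convexity, the change in $F$ is at most the sum of the values of $\xi[x]+\xi[y]$ at the two configurations. As in Proposition 1, the odds ratio $\rho$ lies in $[1/\lambda,\lambda]$, and

$$|\rho-1|\le|\theta|\lambda^3\big(g_x+2M_r/k+h_x+g'_x\big),\qquad g'_x=\frac2r\,\mathbb E_Q(\xi[B_r]\,|\,\mathcal G_r,x\in\omega).$$

Choose $x_r$ to minimize $h_x+g_x'$. Averaging with the weights $q_x/k$ shows that the minimum is at most $M_r/k+2\,\mathbb E_Q(\xi[B_r]|\mathcal G_r)/r$.

This step costs at most $2(k/r)(\rho-1)^2$ in relative entropy. Set $B_r=\emptyset$ from the stopping time on. By (5.1), (2.4) and (2.5), the total cost before stopping is at most

$$C\theta^2\lambda^6\Lambda\Big(\sigma^2+\sum_r\frac{\mathbb E_QM_r^2}{pr^2}\Big).$$

The bound $\rho\le\lambda$, applied successively to the points of a set, shows that $\omega\cap B_r$ is $\lambda\Lambda p$-spread given $\mathcal G_r$. By Proposition 2, the cost is therefore at most $C\theta^2e^{C|\theta|R}(\sigma^2+\tau^2)$.

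**After stopping.** Exchanging one point changes $F$ by at most $2R$. So the remaining conditional relative entropy is at most $k^*\log\lambda$. It is also at most the conditional log-Laplace transform of the centered $F$ at $2\theta$, which the Hoeffding–Azuma inequality bounds by $2\theta^2R^2k^*$.

Under $\mathbb P$, the occupied positions in the order of any exploration form a uniform $n$-subset. Suppose $k^*=k\ge1$. Then one of two events occurs:

- The last $\lfloor k/(\Lambda p)\rfloor$ positions contain at least $k$ points. This has probability at most $(e/\Lambda)^k$.
- The last $\lceil\Lambda k/p\rceil\le N$ positions contain at most $k$ points. By the Chernoff bound for sampling without replacement [6],  this has probability at most $e^{-\Lambda k/4}\le(e/\Lambda)^k$.

With $a=\log(\Lambda/2e)=3+2\log\lambda$, it follows that $\mathbb Ee^{ak^*}\le3$. Hence $a\,\mathbb E_Qk^*\le H(Q|\mathbb P)+\log3$, and the cost after stopping is at most

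$$\min(\log\lambda,\,2\theta^2R^2)\,\mathbb E_Qk^*\le\tfrac12H(Q|\mathbb P)+\theta^2R^2.$$

Adding the two costs and absorbing $\frac12H(Q|\mathbb P)$ gives (2.1) with $v=\sigma^2+\tau^2$. $\square$
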